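\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Weak Frobenius reciprocity for tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
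Let $G$ be a locally compact group. A unitary representation $\rho$ of $G$ has the weak Frobenius property if it is weakly contained in $\Ind_H^G(\rho|_H)$ for every closed subgroup $H$. By a theorem of Greenleaf, all representations have this property exactly when $G$ is amenable. We determine the representations that have it when $G$ is a countable exact group or a compactly generated group with rapid decay: they are precisely the tempered ones. The second class contains the connected semisimple Lie groups and the reductive $p$-adic groups. For that class we also prove that a tempered $\rho$ is weakly contained in $\rho\otimes\sigma\otimes\overline{\sigma}$ for every nonzero unitary representation $\sigma$. For exact groups the result holds with coefficients in a Fell bundle. Exactness cannot be omitted: every countable non-exact group has an extension by an abelian group for which the conclusion fails.
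\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, $H$ a closed subgroup and $\rho$ a unitary representation of $G$. If $G$ is compact, Frobenius reciprocity shows that $\rho$ is contained in $\Ind_H^G(\rho|_H)$. For noncompact groups Fell \cite{Fell} proposed replacing containment by weak containment, and one of his weak Frobenius properties is the relation
\begin{equation}\label{eq:WF}
\rho\prec\Ind_H^G(\rho|_H).
\end{equation}
We say that $\rho$ has the \emph{weak Frobenius property} if \eqref{eq:WF} holds for all closed subgroups $H$. Greenleaf \cite{Greenleaf} proved that every representation of $G$ has this property if and only if $G$ is amenable. A related theorem of Bekka \cite{Bekka} says that $G$ is amenable if and only if $1_G\prec\sigma\otimes\overline\sigma$ for every nonzero unitary representation $\sigma$.

This leaves the problem of deciding which representations of a non-amenable group have the weak Frobenius property. Taking $H=\{e\}$ shows that such a representation is tempered, that is, weakly contained in the regular representation. The problem is whether this is the only obstruction.

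The earlier results that we know of restrict either the subgroup or the representation. The relation \eqref{eq:WF} holds when $G/H$ has an invariant mean; see Eymard \cite{Eymard}, and Green \cite{Green} for crossed products. For a discrete group it holds when $\rho$ is tempered and $H$ is normal with exact quotient. This follows from Exel's extension \cite{Exel-exact} to Fell bundles of a theorem of Kirchberg and Wassermann \cite{KW}. Mackey's reciprocity theorem \cite{Mackey} allows general subgroups under type~I assumptions, but it is an almost everywhere statement with respect to Plancherel measure. Finally, the problem is trivial for $\Cst$-simple groups, whose nonzero tempered representations are all weakly equivalent. Le Boudec's examples \cite{LeBoudec} show that this case does not cover all groups with trivial amenable radical.

We solve the problem for two classes of groups. Theorem~\ref{thm:main} states that the weak Frobenius property is equivalent to temperedness when $G$ is a countable exact group, and also when $G$ has rapid decay. Nothing is assumed about $H$ or $G/H$. In particular $G/H$ may be a non-exact group. For groups with rapid decay we also obtain a tempered counterpart of Bekka's theorem, namely $\rho\prec\rho\otimes\sigma\otimes\overline\sigma$. For arbitrary countable groups the answer is negative, and Theorem~\ref{thm:sharp} shows that every non-exact group gives rise to a counterexample.

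Since $\Ind_H^G(\rho|_H)\cong\rho\otimes\lambda_{G/H}$, the classical argument tensors a vector of $\rho$ with the square root of an almost invariant density on $G/H$. For a tempered representation one only has almost invariant \emph{operator-valued} densities, and the scalar estimate for square roots does not apply to them. Sections~\ref{sec:towers} and~\ref{sec:powers} deal with this in two ways. For exact groups we find densities in $\ell^\infty(G)^{**}$ built from projections that are permuted exactly, so that all errors lie in scalar coefficients (Proposition~\ref{prop:towers}). Under rapid decay we replace the square root by a power slightly smaller than $1/2$. The resulting map need not be bounded below, but it almost intertwines in a relative sense, and that is enough (Proposition~\ref{prop:L2}). Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:ideals} gives its consequences for ideals and the counterexamples.

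\section{Background}

Groups are second countable and locally compact, with a left Haar measure. Countable groups are given the discrete topology. Representations of groups are unitary and strongly continuous. Inner products are linear in the first variable.

\subsection{Weak containment and induction}
We write $\rho\prec\pi$ if $\|\rho(f)\|\leq\|\pi(f)\|$ for all $f\in C_c(G)$. It suffices to check this for selfadjoint $f$. We call $\rho$ \emph{tempered} if $\rho\prec\lambda_G$.

For a closed subgroup $H$ there are a quasi-invariant probability measure $\nu$ on $G/H$ and a continuous function $J\colon G\times G/H\to(0,\infty)$ such that
\[
J(gs,x)=J(g,x)J(s,g^{-1}x),\qquad \int\varphi(g^{-1}x)J(g,x)\,d\nu(x)=\int\varphi\,d\nu .
\]
The quasi-regular representation is $\lambda_{G/H}(g)\varphi(x)=J(g,x)^{1/2}\varphi(g^{-1}x)$. We have $\Ind_H^G(\rho|_H)\cong\rho\otimes\lambda_{G/H}$, and $\rho\otimes\lambda_G$ is a multiple of $\lambda_G$. See \cite[Appendices B, E and F]{BHV}. For discrete $G$ we realise $\lambda_{G/H}$ on $\ell^2(G/H)$.

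\subsection{Fell bundles}
Let $\B=(B_g)_{g\in G}$ be a Fell bundle over a countable group; see \cite{Exel-book}. The algebra $\Cst_r(\B)$ acts faithfully on the Hilbert $B_e$-module $\ell^2(\B)$ by $(b\zeta)(t)=b\zeta(g^{-1}t)$ for $b\in B_g$. When $\B$ is the trivial line bundle, the nondegenerate representations of $\Cst_r(\B)$ are the tempered representations of $G$.

Let $u$ be a representation of $G$ on $\K$. The unitary $\zeta\otimes v\mapsto\zeta\otimes u(t)v$, for $\zeta\in B_t$, conjugates $b\otimes1$ to $b\otimes u(g)$. Hence there is a $^*$-homomorphism
\[
\delta_u\colon\Cst_r(\B)\to\Cst_r(\B)\otimes_{\min}\Bound(\K),\qquad \delta_u(b)=b\otimes u(g)\quad(b\in B_g).
\]
For a representation $\rho$ of $\Cst_r(\B)$ put $\rho\otimes u=(\rho\otimes\mathrm{id})\circ\delta_u$. Slicing $\delta_{\lambda_{G/H}}$ with the vector state at the coset $H$ gives the conditional expectation $E_H$ onto $\Cst_r(\B)_H=\overline{\sum_{h\in H}B_h}$. The vector state at $tH$ gives $E_{tHt^{-1}}$.

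\subsection{Exact groups}
Let $G$ be countable. It acts on $\ell^\infty(G)$ by $\alpha_g(\varphi)(t)=\varphi(g^{-1}t)$. We extend $\alpha$ to the abelian von Neumann algebra $L=\ell^\infty(G)^{**}$. For a function $f\colon G\to L$ we set
\[
(g\cdot f)(s)=\alpha_g(f(g^{-1}s)).
\]
We use the following characterisation of exactness (\cite{Ozawa}, \cite[Theorem~5.1.7]{BO}). The group $G$ is exact if and only if there are finitely supported functions $\mu_n\colon G\to\ell^\infty(G)_+$ with
\begin{equation}\label{eq:exact}
\sum_s\mu_n(s)=1,\qquad\lim_n\Big\|\sum_s|(g\cdot\mu_n)(s)-\mu_n(s)|\Big\|=0\quad(g\in G).
\end{equation}
This is also equivalent to property~A. Countable linear groups and hyperbolic groups are exact, and exactness is preserved by extensions \cite[Chapter~5]{BO}.

\subsection{Rapid decay}
Let $G$ be compactly generated, and let $\ell$ be the word length of a compact symmetric generating neighbourhood of $e$. Balls grow at most exponentially, so we may fix $C>0$ with
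\begin{equation}\label{eq:growth}
\int_Ge^{-C\ell(s)}\,ds<\infty .
\end{equation}
The group has \emph{rapid decay} if there is a polynomial $P$ such that $\|\lambda_G(f)\|\leq P(r)\|f\|_2$ whenever $f\in L^2(G)$ vanishes outside $\{\ell\leq r\}$. Connected semisimple Lie groups have this property \cite{Herz,CPS}, as do reductive $p$-adic groups \cite{Vigneras}.

\section{Towers in the bidual of $\ell^\infty(G)$}\label{sec:towers}

In this section $G$ is a countable exact group and $H$ is any subgroup. For $g\in G$ let $p_g\in\ell^\infty(G)$ be the characteristic function of $\{t\in G: gtH=tH\}$. Then
\begin{equation}\label{eq:p}
p_e=1,\qquad p_{g^{-1}}=p_g,\qquad p_gp_h\leq p_{gh},\qquad\alpha_g(p_h)=p_{ghg^{-1}} .
\end{equation}
Define
\[
Z=\{z\in L: p_g\alpha_g(z)=p_gz\text{ for all }g\in G\}.
\]
This is a von Neumann subalgebra of $L$. By \eqref{eq:p} it is $\alpha$-invariant and contains every $p_h$.

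Let $\F$ be the space of bounded functions $f\colon G\to Z_{\mathrm{sa}}$ satisfying
\[
p_{st^{-1}}f(s)=p_{st^{-1}}f(t)\qquad(s,t\in G).
\]
It is a $Z_{\mathrm{sa}}$-module and is invariant under $f\mapsto g\cdot f$. Its unit ball $\F_1$ is compact for pointwise weak$^*$ convergence. Let $\M$ be the convex set of finitely supported functions $m\colon G\to Z_+$ with $\sum_sm(s)=1$. For any finitely supported $m\colon G\to Z$ we write $[m,f]=\sum_sm(s)f(s)$.

The first lemma adapts the observation that amenability of an action passes to ergodic components of a normal subgroup; compare \cite{AEG}.

\begin{lem}\label{lem:mean}
There is a positive, unital, $Z_{\mathrm{sa}}$-linear map $E\colon\F\to Z_{\mathrm{sa}}$ such that $E(g\cdot f)=\alpha_g(E(f))$ for all $g\in G$.
\end{lem}

\begin{proof}
With $\mu_n$ as in \eqref{eq:exact}, let $E(f)\in L$ be the weak$^*$ limit of $\sum_s\mu_n(s)f(s)$ along a fixed free ultrafilter. This map is positive, unital and $Z_{\mathrm{sa}}$-linear, and \eqref{eq:exact} makes it equivariant. The definitions of $Z$ and $\F$ give
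\[
p_g(g\cdot f)(s)=p_gf(g^{-1}s)=p_gf(s).
\]
Hence $p_g\alpha_g(E(f))=E(p_g(g\cdot f))=p_gE(f)$ for every $g$, so $E(f)\in Z$.
\end{proof}

The next step is a form of Day's convexity argument \cite{Day}.

\begin{lem}\label{lem:day}
Let $\omega$ be a normal state on $L$, let $S\subset G$ be finite and let $\varepsilon>0$. There is $m\in\M$, all of whose values have finite spectrum, such that
\[
\sup_{f\in\F_1}\omega([g\cdot m-m,f])<\varepsilon\qquad(g\in S).
\]
\end{lem}

\begin{proof}
On $\M\times\F_1^S$ consider
\[
\Phi(m,(f_g))=\sum_{g\in S}\omega([g\cdot m-m,f_g]).
\]
This function is affine in each variable and continuous in the second, which ranges over a compact convex set. By the minimax theorem \cite{Fan}, $\inf_m\sup_{(f_g)}\Phi=\sup_{(f_g)}\inf_m\Phi$. We show that $\inf_m\Phi\leq0$ for each fixed family $(f_g)$.

Let $\psi$ be the restriction of $\omega+\sum_{g\in S}\omega\circ\alpha_g$ to $Z$. By the Radon--Nikodym theorem there are $d,d_g\in Z_+$ with $\omega(z)=\psi(dz)$ and $\omega(\alpha_g(z))=\psi(d_gz)$ for $z\in Z$. Put
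\[
f=\sum_{g\in S}\big(d_g\,(g^{-1}\cdot f_g)-d\,f_g\big)\in\F .
\]
Since $[g\cdot m,f_g]=\alpha_g([m,g^{-1}\cdot f_g])$, we have $\Phi(m,(f_g))=\psi([m,f])$. Lemma~\ref{lem:mean} gives
\[
\psi(E(f))=\sum_{g\in S}\big(\omega(\alpha_g(E(g^{-1}\cdot f_g)))-\omega(E(f_g))\big)=0 .
\]
For a nonempty finite set $F\subset G$, the element $\min_{s\in F}f(s)$ of $Z$ equals $[m_F,f]$ for a projection-valued $m_F\in\M$. These elements decrease to $z=\inf_{s\in G}f(s)$, and $z\leq E(f)$. As $\psi$ is normal, $\lim_F\psi([m_F,f])=\psi(z)\leq0$.

Thus some $m\in\M$ satisfies the required inequalities. They survive a small norm perturbation of the finitely many nonzero values of $m$. Choose a finite partition of unity by nonzero projections of $Z$ on each of which all these values have small oscillation. On each piece, replace them by their values at one point of the spectrum of $Z$ in that piece. The new function lies in $\M$, and its values have finite spectrum.
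\end{proof}

\begin{prop}\label{prop:towers}
Let $\omega$ be a normal state on $L$, let $S\subset G$ be a finite set containing $e$, and let $\varepsilon>0$. There is a finite index set $\Q$ and, for each $q\in\Q$, a finite set $\Omega_q\subset G/H$, projections $q_x\in L$ for $x\in\Omega_q$, and a function $c_q\colon G/H\to[0,\infty)$, such that:
\begin{enumerate}
\item if $c_q(x)\neq0$ and $g\in S$, then $gx\in\Omega_q$ and $\alpha_g(q_x)=q_{gx}$;
\item $\sum_{q}\sum_{x\in\Omega_q}c_q(x)q_x=1$;
\item $\sum_{q}\sum_{x\in\Omega_q}|c_q(g^{-1}x)-c_q(x)|\,\omega(q_x)<\varepsilon$ for all $g\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $m$ from Lemma~\ref{lem:day}. Let $T_0$ be its support and put $T=ST_0$. Choose a finite partition of unity $\Q$ by nonzero projections of $Z$ whose span contains $p_k$ for $k\in T^{-1}T$ and $\alpha_{s^{-1}}(m(s))$ for $s\in T_0$. Then
\[
m(s)=\sum_{q\in\Q}n_q(s)\alpha_s(q)
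\]
with scalars $n_q(s)\geq0$ that vanish for $s\notin T_0$.

Fix $q\in\Q$. It lies under an atom of the finite Boolean algebra generated by the $p_k$ with $k\in T^{-1}T$. That atom is a nonzero element of $\ell^\infty(G)$. Hence there is $y_q\in G/H$ such that, for $k\in T^{-1}T$,
\begin{equation}\label{eq:type}
qp_k=q\ \text{ if }ky_q=y_q,\qquad qp_k=0\ \text{ if }ky_q\neq y_q .
\end{equation}
In the first case $\alpha_k(q)\leq\alpha_k(p_k)=p_k$, and since $q\in Z$ we get $\alpha_k(q)=p_k\alpha_k(q)=q$. We may therefore define
\[
\Omega_q=Ty_q,\qquad q_{sy_q}=\alpha_s(q)\quad(s\in T),\qquad c_q(x)=\sum_{s:\,sy_q=x}n_q(s).
\]
Part (1) holds by construction, and (2) is the identity $\sum_sm(s)=1$.

To prove (3), fix $g\in S$. For $x\in\Omega_q$ let $\epsilon_{q,x}$ be the sign of $c_q(g^{-1}x)-c_q(x)$, and choose $t_{q,x}\in T$ with $t_{q,x}y_q=x$. Put
\[
f(s)=\sum_q\sum_{x\in\Omega_q}\epsilon_{q,x}\,q_x\,p_{st_{q,x}^{-1}}\qquad(s\in G).
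\]
By \eqref{eq:p} we have $p_{sr^{-1}}p_{st^{-1}}=p_{sr^{-1}}p_{rt^{-1}}$ for all $r,s,t\in G$, so $f\in\F$. Writing $t=t_{q,x}$ and using $\alpha_t(q)\in Z$, we obtain
\[
q_xp_{st^{-1}}=\alpha_t(q)p_{st^{-1}}=\alpha_s(q)p_{st^{-1}}=\alpha_s(qp_{t^{-1}s}).
\]
For fixed $s$ these projections are mutually orthogonal. This is clear for different $q$. If $t'=t_{q,x'}$ with $x'\neq x$, then $qp_{t^{-1}s}p_{t'^{-1}s}\leq qp_{t^{-1}t'}=0$ by \eqref{eq:p} and \eqref{eq:type}. Thus $f\in\F_1$.

For $s\in T$, \eqref{eq:type} gives $f(s)=\sum_q\epsilon_{q,sy_q}\alpha_s(q)$. Also $(g\cdot m)(s)=\sum_qn_q(g^{-1}s)\alpha_s(q)$, and both $m$ and $g\cdot m$ are supported in $T$. Grouping the terms according to the point $sy_q$, we find
\[
[g\cdot m-m,f]=\sum_q\sum_{x\in\Omega_q}|c_q(g^{-1}x)-c_q(x)|\,q_x .
\]
Applying $\omega$ gives (3).
\end{proof}

We now transfer the towers to a representation by an equivariant completely positive map. Such maps are a standard tool for reduced crossed products; see for example \cite{BEW}.

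\begin{prop}\label{prop:fell}
Let $\B$ be a Fell bundle over a countable exact group $G$, let $H$ be a subgroup, and let $\rho$ be a nondegenerate representation of $\Cst_r(\B)$ on $\Hs$. Then
\[
\|\rho(a)\|\leq\|(\rho\otimes\lambda_{G/H})(a)\|\qquad(a\in\Cst_r(\B)).
\]
\end{prop}

\begin{proof}
Let $\ell^\infty(G)$ act on $\ell^2(\B)$ by pointwise multiplication, so that $b\varphi=\alpha_g(\varphi)b$ for $b\in B_g$. By Arveson's theorem, $\rho$ extends to a unital completely positive map on the adjointable operators on $\ell^2(\B)$. Its multiplicative domain contains $\Cst_r(\B)$. Restrict this map to $\ell^\infty(G)$, and let $\theta\colon L\to\Bound(\Hs)$ be the normal extension of the restriction. Then
\begin{equation}\label{eq:cov}
\rho(b)\theta(z)=\theta(\alpha_g(z))\rho(b)\qquad(b\in B_g,\ z\in L).
\end{equation}

We may assume that $a$ has finite support. Write $a^*a=\sum_{g\in S}b_g$ with $b_g\in B_g$, where $S$ is finite and contains $e$. Fix a unit vector $\xi\in\Hs$ and $\varepsilon>0$. Apply Proposition~\ref{prop:towers} to $\omega=\langle\theta(\cdot)\xi,\xi\rangle$, and put
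\[
\zeta_q=\sum_{x\in\Omega_q}c_q(x)^{1/2}\,\theta(q_x)^{1/2}\xi\otimes\delta_x\in\Hs\otimes\ell^2(G/H).
\]
Part (2) of that proposition gives $\sum_q\|\zeta_q\|^2=1$. If $g\in S$ and $c_q(x)\neq0$, then part (1), \eqref{eq:cov} and polynomial approximation of the square root give
\[
\rho(b_g)\theta(q_x)^{1/2}=\theta(q_{gx})^{1/2}\rho(b_g).
\]
Consequently
\[
\sum_q\langle(\rho\otimes\lambda_{G/H})(b_g)\zeta_q,\zeta_q\rangle=\langle\theta(h_g)\rho(b_g)\xi,\xi\rangle,
\]
where
\[
h_g=\sum_q\sum_{x\in\Omega_q}\big(c_q(g^{-1}x)c_q(x)\big)^{1/2}q_x .
\]
Applying $\alpha_g$ to part (2) shows that $\sum_{q,x}c_q(g^{-1}x)q_x=1$. Hence
\[
1-h_g=\frac12\sum_q\sum_{x\in\Omega_q}\big(c_q(g^{-1}x)^{1/2}-c_q(x)^{1/2}\big)^2q_x .
\]
So $0\leq1-h_g\leq1$, and part (3) gives $\|\theta(1-h_g)\xi\|^2\leq\omega(1-h_g)<\varepsilon$. Summing over $g\in S$, we conclude that
\[
\|\rho(a)\xi\|^2\leq\|(\rho\otimes\lambda_{G/H})(a)\|^2+\varepsilon^{1/2}\sum_{g\in S}\|b_g\| .
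\]
Since $\varepsilon$ and $\xi$ were arbitrary, the proposition follows.
\end{proof}

\section{On fractional powers and almost square-integrable vectors}\label{sec:powers}

This section is independent of the previous one. We start with an estimate of Heinz type, for which it is essential that the exponent is smaller than $1/2$. For $0<p<1/2$ put
\[
\kappa_p=\frac{\sin\pi p}{\pi}\Big(\int_0^\infty\frac{u^{2p}}{(1+u)^2}\,du\Big)^{1/2}<\infty .
\]
Note that $\kappa_p\to0$ as $p\to0$.

\begin{lem}\label{lem:heinz}
Let $A$ and $A'$ be positive selfadjoint operators whose square roots have the same domain $\mathcal D$. Suppose that $e^{-c}A\leq A'\leq e^{c}A$ as quadratic forms, where $c\geq0$. Then, for $0<p<1/2$,
\[
\|A'^pv-A^pv\|\leq\kappa_p(e^{2c}-1)\|A^pv\|\qquad(v\in\mathcal D).
\]
\end{lem}

\begin{proof}
The Hermitian form $d(u,u')=\langle A'^{1/2}u,A'^{1/2}u'\rangle-\langle A^{1/2}u,A^{1/2}u'\rangle$ satisfies $|d(u,u)|\leq(e^c-1)\|A^{1/2}u\|^2$. Therefore
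\[
|d(u,u')|\leq(e^c-1)\|A^{1/2}u\|\|A^{1/2}u'\|\leq(e^{2c}-1)\|A^{1/2}u\|\|A'^{1/2}u'\| .
\]
Put $R_t=(A+t)^{-1}$ and $R'_t=(A'+t)^{-1}$ for $t>0$. Then $\langle(R_t-R_t')v,w\rangle=d(R_tv,R'_tw)$. For $v\in\mathcal D$ the integral in
\[
A^pv=\frac{\sin\pi p}{\pi}\int_0^\infty t^{p-1}(1-tR_t)v\,dt
\]
converges absolutely, and the same holds for $A'$. Subtracting the two formulas gives
\[
|\langle A'^pv-A^pv,w\rangle|\leq(e^{2c}-1)\frac{\sin\pi p}{\pi}\int_0^\infty t^p\|A^{1/2}R_tv\|\,\|A'^{1/2}R_t'w\|\,dt .
\]
By the spectral theorem, $\int_0^\infty\|A'^{1/2}R'_tw\|^2\,dt\leq\|w\|^2$ and
\[
\int_0^\infty t^{2p}\|A^{1/2}R_tv\|^2\,dt=\|A^pv\|^2\int_0^\infty\frac{u^{2p}}{(1+u)^2}\,du .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma goes back to Krein and Lax; see \cite{Lax}.

\begin{lem}\label{lem:lax}
Let $V$ be a bounded injective operator from $\Hs$ to a Hilbert space, and let $X\in\Bound(\Hs)$ be selfadjoint. If $\|VX\eta\|\leq M\|V\eta\|$ for all $\eta\in\Hs$, then $\|X\|\leq M$.
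\end{lem}

\begin{proof}
We have $\|X^nV^*\|=\|VX^n\|\leq M^n\|V\|$ for all $n$. So the range of $V^*$ lies in the spectral subspace of $X$ for $[-M,M]$. This range is dense because $V$ is injective.
\end{proof}

\begin{defn}
Let $\rho$ be a representation of a compactly generated group $G$ on $\Hs$. We call $\xi\in\Hs$ \emph{almost square-integrable} if, for every $\varepsilon>0$,
\[
M_\varepsilon\coloneqq\sup_{\|\eta\|\leq1}\int_Ge^{-\varepsilon\ell(s)}|\langle\eta,\rho(s)\xi\rangle|^2\,ds<\infty .
\]
\end{defn}

\begin{prop}\label{prop:L2}
Let $G$ be compactly generated, and suppose that $\rho$ has an almost square-integrable cyclic vector $\xi$. Then
\[
\rho\prec\rho\otimes\sigma\otimes\overline\sigma\otimes\lambda_{G/H}
\]
for every nonzero representation $\sigma$ and every closed subgroup $H$.
\end{prop}

\begin{proof}
After passing to a subrepresentation, we may assume that $\sigma$ acts on $\K$ with a cyclic unit vector $v_0$. Both $\Hs$ and $\K$ are then separable. Write $\pi=\rho\otimes\sigma$. We realise $\Pi=\pi\otimes\overline\sigma\otimes\lambda_{G/H}$ on the square-integrable functions from $G/H$ to the Hilbert--Schmidt operators $\K\to\Hs\otimes\K$, by
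\[
(\Pi(g)F)(x)=J(g,x)^{1/2}\,\pi(g)F(g^{-1}x)\sigma(g)^* .
\]
Fix $\varepsilon>0$ and $0<\delta<1/2$, and put $p=1/2-\delta$. We construct a bounded injective operator $V$ from $\Hs$ into this space and estimate its failure to intertwine.

For $x\in G/H$ and $w\in\Hs\otimes\K$ define
\[
a_x(w)=\int_Ge^{-\varepsilon\ell(s)}J(s,x)\,|\langle w,\pi(s)(\xi\otimes v_0)\rangle|^2\,ds\in[0,\infty].
\]
By Fatou's lemma this quadratic form is lower semicontinuous, hence closed. For $\eta\in\Hs$ and any orthonormal basis $(e_k)$ of $\K$,
\[
\sum_ka_x(\eta\otimes e_k)=\int_Ge^{-\varepsilon\ell(s)}J(s,x)|\langle\eta,\rho(s)\xi\rangle|^2\,ds\eqqcolon N_x(\eta),
\]
and $\int N_x(\eta)\,d\nu(x)\leq M_\varepsilon\|\eta\|^2$. By separability, $a_x$ is densely defined for almost every $x$. It is then the form of a positive selfadjoint operator $A_x$. The field $(A_x)$ is measurable, because it is the strong resolvent limit of the bounded fields obtained by integrating over $\{\ell\leq n\}$. Similarly, define a positive operator $D_x$ on $\K$ by
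\[
\langle D_xv,v\rangle=\int_Ge^{-C\ell(s)}J(s,x)\,|\langle v,\sigma(s)v_0\rangle|^2\,ds .
\]
By \eqref{eq:growth}, $\int\Tr D_x\,d\nu(x)<\infty$, so $D_x$ is of trace class almost everywhere. It is injective because $v_0$ is cyclic.

For $\eta\in\Hs$ and almost every $x$ set
\[
(V\eta)(x)\,v=A_x^{\,p}(\eta\otimes D_x^{\,\delta}v)\qquad(v\in\K).
\]
Jensen's inequality gives $\|A_x^pw\|^2\leq a_x(w)^{2p}$ for unit vectors $w$. Let $\|\eta\|=1$, and let $(e_k)$ be an eigenbasis of $D_x$ with eigenvalues $d_k$. Since $2p+2\delta=1$, H\"older's inequality yields
\[
\|(V\eta)(x)\|_2^2\leq\sum_kd_k^{2\delta}a_x(\eta\otimes e_k)^{2p}\leq(\Tr D_x)^{2\delta}N_x(\eta)^{2p}.
\]
H\"older's inequality on $G/H$ now shows that $V$ is bounded. If $V\eta=0$, then for almost every $x$ we have $A_x^p(\eta\otimes e_k)=0$ for all $k$, because every $d_k$ is positive. Thus $N_x(\eta)=0$, so $\eta$ is orthogonal to $\rho(G)\xi$ and $\eta=0$. Hence $V$ is injective.

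Let $\ell(g)\leq r$, and put
\[
A'_x=J(g,x)\,\pi(g)A_{g^{-1}x}\pi(g)^*,\qquad D'_x=J(g,x)\,\sigma(g)D_{g^{-1}x}\sigma(g)^* .
\]
By the cocycle identity and left invariance of Haar measure, these operators are given by the integrals defining $A_x$ and $D_x$, with $\ell(g^{-1}s)$ in place of $\ell(s)$. Therefore
\[
e^{-\varepsilon r}A_x\leq A'_x\leq e^{\varepsilon r}A_x,\qquad e^{-Cr}D_x\leq D'_x\leq e^{Cr}D_x .
\]
Fix $\eta$, write $\eta'=\rho(g)\eta$, and consider the operators $\K\to\Hs\otimes\K$ given by
\[
F_0v=A_x^{\,p}(\eta'\otimes D_x^{\,\delta}v),\quad F_1v=A_x^{\,p}(\eta'\otimes D_x'^{\,\delta}v),\quad F_2v=A_x'^{\,p}(\eta'\otimes D_x'^{\,\delta}v).
\]
Here $F_0=(V\eta')(x)$. Since $p+\delta=1/2$, we also have $F_2=(\Pi(g)V\eta)(x)$.

Lemma~\ref{lem:heinz} with exponent $\delta$ gives an operator $Y$ on $\K$ such that $D_x'^{\,\delta}-D_x^{\,\delta}=YD_x^{\,\delta}$ and $\|Y\|\leq\gamma_1\coloneqq\kappa_\delta(e^{2Cr}-1)$. Taking adjoints shows that $F_1=F_0(1+Y^*)$, so $\|F_1-F_0\|_2\leq\gamma_1\|F_0\|_2$. Next apply Lemma~\ref{lem:heinz} with exponent $p$ to each vector $\eta'\otimes D_x'^{\,\delta}e_k$. This gives $\|F_2-F_1\|_2\leq\gamma_2\|F_1\|_2$, where $\gamma_2\coloneqq\kappa_p(e^{2\varepsilon r}-1)$. Squaring the combined estimate and integrating over $x$, we obtain
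\begin{equation}\label{eq:relative}
\|\Pi(g)V\eta-V\rho(g)\eta\|\leq\gamma\,\|V\rho(g)\eta\|,\qquad\gamma=\gamma_1+\gamma_2(1+\gamma_1).
\end{equation}
For fixed $r$ we can make $\gamma$ arbitrarily small by choosing first $\delta$ and then $\varepsilon$.

Suppose $\gamma<1$. Then \eqref{eq:relative} implies $\|V\rho(g)\eta\|\leq(1-\gamma)^{-1}\|V\eta\|$. Let $f\in C_c(G)$ be selfadjoint and supported in $\{\ell\leq r\}$. Integrating \eqref{eq:relative} against $|f|$ gives
\[
\|V\rho(f)\eta\|\leq\Big(\|\Pi(f)\|+\frac{\gamma}{1-\gamma}\|f\|_1\Big)\|V\eta\|\qquad(\eta\in\Hs).
\]
By Lemma~\ref{lem:lax}, the constant in parentheses bounds $\|\rho(f)\|$. Letting $\gamma\to0$ gives $\|\rho(f)\|\leq\|\Pi(f)\|$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be either a countable exact group, or a second countable, compactly generated, locally compact group with rapid decay. For a unitary representation $\rho$ of $G$ the following are equivalent:
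\begin{enumerate}
\item $\rho$ is tempered;
\item $\rho\prec\Ind_H^G(\rho|_H)$ for every closed subgroup $H$ of $G$.
\end{enumerate}
If $G$ has rapid decay, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\rho\prec\rho\otimes\sigma\otimes\overline\sigma$ for every nonzero unitary representation $\sigma$ of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $H=\{e\}$ in (2), or $\sigma=\lambda_G$ in (3), shows that $\rho$ is weakly contained in a multiple of $\lambda_G$. So each of these conditions implies (1). If $G$ is countable and exact, then (1) implies (2) by Proposition~\ref{prop:fell} for the trivial line bundle.

Suppose that $G$ has rapid decay and that $\rho$ is tempered. Let $\xi$ and $\eta$ be unit vectors, and let $f$ be the restriction of $s\mapsto\langle\eta,\rho(s)\xi\rangle$ to $\{\ell\leq r\}$. Then
\[
\|f\|_2^2=\langle\rho(f)\xi,\eta\rangle\leq\|\lambda_G(f)\|\leq P(r)\|f\|_2 .
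\]
Hence $\|f\|_2\leq P(r)$, and $M_\varepsilon\leq\sum_{r\geq0}e^{-\varepsilon r}P(r)^2<\infty$. So every vector is almost square-integrable. Decompose $\rho$ into cyclic representations and apply Proposition~\ref{prop:L2} to each summand. The choice $\sigma=1_G$ gives (2), and the choice $H=G$ gives (3).
\end{proof}

Induction preserves weak containment \cite[Appendix~F]{BHV}, so the theorem has the following reformulation.

\begin{cor}
Let $G$ be as in Theorem~\ref{thm:main}, let $\rho$ be tempered, and let $\tau$ be a representation of a closed subgroup $H$. If $\rho|_H\prec\tau$, then $\rho\prec\Ind_H^G\tau$.
\end{cor}

\begin{rem}
The rapid decay case is mainly of interest for non-discrete groups, since finitely generated groups with rapid decay and trivial amenable radical are $\Cst$-simple \cite{BGK}. Our two arguments do not combine into a single one. We have not proved that (1) implies (2) for every exact locally compact group, nor that (1) implies (3) for every countable exact group.
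\end{rem}

\section{On ideals and the role of exactness}\label{sec:ideals}

For $H=\{e\}$ the next corollary recovers the theorem of Exel \cite{Exel-exact} mentioned in the introduction. It shows that exactness of $G$ implies the corresponding statement relative to every subgroup.

\begin{cor}\label{cor:ideals}
Let $\B$ be a Fell bundle over a countable exact group $G$, let $H$ be a subgroup, and let $I$ be a closed ideal of $\Cst_r(\B)$.
\begin{enumerate}
\item If $a\in\Cst_r(\B)$ and $E_K(a^*a)\in I$ for every conjugate $K$ of $H$, then $a\in I$.
\item If $E_K(I)\subset I$ for every conjugate $K$ of $H$, then $I$ is generated by its intersections with the subalgebras $\Cst_r(\B)_K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\rho$ be a nondegenerate representation with kernel $I$. For $a$ as in (1), every vector $\xi$ and every $t\in G$,
\[
\|(\rho\otimes\lambda_{G/H})(a)(\xi\otimes\delta_{tH})\|^2=\langle\rho(E_{tHt^{-1}}(a^*a))\xi,\xi\rangle=0 .
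\]
Proposition~\ref{prop:fell} gives $\rho(a)=0$, which proves (1). For (2), let $I_0\subset I$ be the ideal generated by the intersections. If $a\in I$, then $E_K(a^*a)\in I_0$ for all $K$. Part (1), applied to $I_0$, gives $a\in I_0$.
\end{proof}

\begin{rem}
The $\Cst$-envelope of the tensor algebra of a product system over a submonoid of $G$ is the reduced algebra of a Fell bundle over $G$ \cite[Theorem~5.1]{Sehnem}. So Corollary~\ref{cor:ideals} applies to it when $G$ is countable and exact. In particular, if $N$ is normal in $G$, every $E_N$-invariant ideal of the envelope is generated by its part of degree $e$ for the $G/N$-grading, even when $G/N$ is not exact.
\end{rem}

Finally we show that temperedness does not imply the weak Frobenius property for all countable groups. Realise $\ell^\infty(G)\rtimes_rG$ on $\ell^2(G)$. An operator in this algebra is a \emph{ghost} if its matrix entries tend to zero at infinity. Roe and Willett \cite{RW} proved that there is a noncompact ghost whenever $G$ does not have property~A.

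\begin{thm}\label{thm:sharp}
For a countable group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is exact;
\item for every action of $G$ on a countable abelian group $N$ with $n^2=e$ for all $n\in N$, every tempered representation $\rho$ of $\Gamma=N\rtimes G$ satisfies $\rho\prec\Ind_N^\Gamma(\rho|_N)$.
\end{enumerate}
In particular, some countable group has a tempered representation without the weak Frobenius property.
\end{thm}

\begin{proof}
If $G$ is exact then so is $\Gamma$, and (2) follows from Theorem~\ref{thm:main}.

Suppose that $G$ is not exact, and let $a$ be a noncompact ghost. The functions with values $\pm1$ generate $\ell^\infty(G)$. Hence there is a countable $G$-invariant group $N$ of such functions for which $a$ lies in the $\Cst$-algebra generated by $N$ and $\lambda_G(G)$. Let $\pi$ be the resulting representation of $\Gamma=N\rtimes G$ on $\ell^2(G)$. It is induced from the character $n\mapsto n(e)$ of the amenable group $N$, so it is tempered. Let $\rho$ be the composition of $\pi$ with the quotient map onto the Calkin algebra and a faithful unital representation of that algebra. Then $\rho\prec\pi$, so $\rho$ is tempered.

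Choose $b\in\Cst_r(\Gamma)$ with $\pi(b)=a$. Since $a$ is not compact, $\rho(b)\neq0$. For $g\in G$ let $b_g\in\Cst_r(\Gamma)$ be the component of $b$ supported on the coset $Ng$. It is a slice of $\delta_{\lambda_{\Gamma/N}}(b)$, so it depends continuously on $b$. The operator $\pi(b_g)$ is obtained from $\pi(b)$ by keeping only the matrix entries in the positions $(gt,t)$. This is clear for finitely supported $b$ and follows in general by continuity. As $a$ is a ghost, $\pi(b_g)$ is compact, and so $\rho(b_g)=0$.

The operator matrix of $(\rho\otimes\lambda_{\Gamma/N})(b)$ has entries $\rho(b_{st^{-1}})$ for $s,t\in G$. Hence $(\rho\otimes\lambda_{\Gamma/N})(b)=0$ while $\rho(b)\neq0$, and (2) fails. The last assertion follows because non-exact countable groups exist \cite{Gromov,Osajda}.
\end{proof}

\end{document}
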